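\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathcal C}
\newcommand{\mac}[1]{^{\langle #1\rangle}}

\title{Stanley's $h$-vector conjecture holds for almost all matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stanley conjectured that the $h$-vector of every matroid is a pure $O$-sequence. Merino, Noble, Ram\'irez-Ib\'a\~nez and Villarroel proved this for paving matroids, which are conjectured to be almost all matroids. We extend their theorem and prove unconditionally that Stanley's conjecture holds for almost all matroids. The main step is that every matroid $h$-vector is differentiable for as long as it is nondecreasing. We also prove that in each fixed rank the conjecture holds for all but finitely many $3$-connected matroids, and that it holds for all but finitely many loopless matroids of rank at most ten.
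\end{abstract}

\section{Introduction}

For a matroid $M$ of rank $r$ on an $n$-element set $E$, put
\[
h_M(q)=\sum_i h_iq^i=\sum_{I\text{ independent}}q^{|I|}(1-q)^{r-|I|},
\qquad g_M(q)=\sum_i g_iq^i=(1-q)h_M(q).
\]
Thus $g_i=h_i-h_{i-1}$. Deleting loops and coloops does not change $h_M$.

A \emph{multicomplex} is a finite set of monomials closed under taking divisors. It is \emph{pure} if its maximal elements all have the same degree. A sequence is a (\emph{pure}) \emph{$O$-sequence} if it counts the monomials of a (pure) multicomplex by degree. It is \emph{differentiable} if its first difference is an $O$-sequence. Stanley \cite{St} proved that the $h$-vector $(h_0,\dots,h_r)$ is an $O$-sequence, and conjectured that it is a pure one.

\paragraph{Previous results.}
Merino, Noble, Ram\'irez-Ib\'a\~nez and Villarroel \cite{MNRV} proved the conjecture for paving matroids. This would cover almost all matroids if almost all matroids are paving, but that is an open conjecture \cite{MNWW}. Stanley's conjecture is also known for cographic matroids \cite{Me}, cotransversal matroids \cite{Oh1}, truncations and coloopless matroids with $h_r\le5$ \cite{CKV}, and matroids of corank two or with at most nine elements \cite{DKK}. In fixed rank it is known for $r\le3$ \cite{HSZ} and $r=4$ \cite{KS}. See \cite{Oh2} for further special classes and a recent account.

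For coloopless $M$, Swartz \cite{Sw} and Hausel \cite{Ha} proved that the first half of the $h$-vector is differentiable. H\`a, Stokes and Zanello \cite{HSZ} proposed an approach to Stanley's conjecture that rests on two unproved assumptions (see also \cite[\S3]{MNZ}). The first is that differentiability continues for as long as the $h$-vector is nondecreasing.

\paragraph{New results.} We begin by proving that assumption.

\begin{mainthm}\label{A}
For any matroid and any $m\geq 1$, if $0<h_{m-1}\le h_m$, then $(g_0,\dots,g_m)$ is an $O$-sequence.
\end{mainthm}

\begin{mainthm}\label{B}
A coloopless matroid $M$ of rank $r$ satisfies Stanley's conjecture if either
\begin{enumerate}
\item[(a)] $h_{r-1}\le h_r$; or
\item[(b)] $0<g_{r-2}\le g_{r-1}$, and some matroid of rank $r+1$ has the same independent sets of size less than $r$ as $M$.
\end{enumerate}
\end{mainthm}

Theorem~\ref{B} contains the theorem of \cite{MNRV}. Indeed, deleting coloops preserves the paving property. A coloopless paving matroid with $r\ge2$ and $n-r\ge2$ has $g_j=\binom{n-r+j-2}{j}$ for $j<r$, so it satisfies (b) with $U_{r+1,n}$. The other coloopless paving matroids satisfy (a). Part (a) also contains the theorem on truncations in \cite{CKV}.

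\begin{mainthm}\label{C}
If $0<r<n$ and $M$ has at least $\binom{n-1}{r-1}+\binom{n-2}{r-1}$ bases, then $M$ satisfies Stanley's conjecture. Consequently, the proportion of matroids on $\{1,\dots,n\}$ that satisfy Stanley's conjecture tends to $1$ as $n\to\infty$.
\end{mainthm}

The last theorem makes no assumption on the sizes of circuits, the number of bases or the shape of the $h$-vector. A \emph{series class} of a coloopless matroid is a parallel class of its dual.

\begin{mainthm}\label{D}
For every $r$ there is an $n_0(r)$ with the following property. Let $M$ be a loopless, coloopless matroid of rank $r$ with at least $n_0(r)$ elements, and with no series class of size greater than $r/2+1$. Then $M$ satisfies Stanley's conjecture. For $r\le10$ the condition on series classes can be dropped.
\end{mainthm}

In particular, each rank contains at most finitely many $3$-connected counterexamples. We do not compute $n_0(r)$, and we do not prove the full conjecture.

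\section{Preliminaries}

Besides Stanley's theorem, we use the fact that matroid $h$-vectors are log-concave with no internal zeros \cite{ADH,BST}.

\begin{lemma}\label{basic}
Let $M$ be loopless and coloopless, and let $e\in E$. Then
\begin{enumerate}
\item[(a)] $g_M=g_{M\setminus e}+q\,g_{M/e}$;
\item[(b)] $\sum_{f\in E}g_i(M/f)=(i+1)g_{i+1}+(r+1-i)g_i$;
\item[(c)] $h_i(M/e)\le h_i(M)$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the definition. For (b), take the coefficient of $q^i$ in
\[
\sum_f g_{M/f}=\sum_I|I|\,q^{|I|-1}(1-q)^{r+1-|I|}=(1-q)g_M'+(r+1)g_M .
\]
For (c), the independent sets containing $e$ contribute $qh_{M/e}$ to $h_M$. The sets $I\not\ni e$ with $I\cup e$ independent contribute $(1-q)h_{M/e}$. Grouping the remaining sets by the unique circuit $C\subseteq I\cup e$ gives $h_M-h_{M/e}=\sum_{C\ni e}q^{|C|-1}h_{M/C}$, which has nonnegative coefficients.
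\end{proof}

Write $[a]=1+q+\dots+q^{a-1}$. Let $K$ be coloopless of rank $k$, and let $S$ be a series class of size $a$. By duality, $K\setminus S$ is coloopless of rank $k-a+1$. Also $K/S$ is coloopless, and its series classes are the other series classes of $K$. Every circuit meeting $S$ contains $S$. Hence $S$ is either independent, or a circuit that is a component of $K$. Sorting independent sets by their intersection with $S$ gives
\begin{equation}\label{series}
h_K=[a]\,h_{K\setminus S}+q^ah_{K/S},
\end{equation}
where the last term is omitted if $S$ is a circuit.

The \emph{order} of a polynomial is the least exponent occurring in it. An \emph{ear} is a polynomial $q^j[a_1]\cdots[a_m]$. The next lemma is the numerical form of Chari's ear decomposition \cite{Ch}. Its last inequality goes back to Brown and Colbourn \cite{BC}.

\begin{lemma}\label{ears}
If $K$ is coloopless of rank $k$, then $h_K$ is a sum of ears of degree $k$, exactly one of which has order $0$. Consequently $h_j>0$ for $0\le j\le k$; $h_j\le h_l$ whenever $j\le l$ and $j+l\le k$; and $(-1)^kh_K(-1)\ge0$.
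\end{lemma}

\begin{proof}
The decomposition follows from \eqref{series} by induction. The ear of order $0$ gives positivity. The coefficients of an ear of order $j$ and degree $k$ are symmetric and unimodal about $(j+k)/2\ge k/2$. Its value at $-1$ is $0$ or $(-1)^k$.
\end{proof}

\section{An inequality for contractions}

\begin{proposition}\label{key}
Let $M$ be loopless and coloopless, and let $1\le i\le r-1$. If $g_{i+1}\ge g_i\ge0$, then $g_i(M/e)\le g_i(M)$ for every $e\in E$.
\end{proposition}

We use the following form of the Hodge index theorem. Let $Z$ be the support of the Bergman fan of a loopless matroid, with $\dim Z=m\ge2$. Let $\Sigma$ be a unimodular fan with support $Z$ that is a subfan of a projective fan. Let $A(\Sigma)$ be the ring of real piecewise polynomial functions on $\Sigma$, modulo the ideal generated by the linear functions. Let $\deg\colon A^m(\Sigma)\to\R$ be the degree map given by weight $1$ on every maximal cone.

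\begin{theorem}[\cite{AHK}; {\cite[Theorem 1.6 and \S5]{ADH}}]\label{hodge}
If $\ell_1,\dots,\ell_{m-2}$ are convex piecewise linear functions on $\Sigma$, then the form $(x,x')\mapsto\deg(xx'\ell_1\cdots\ell_{m-2})$ on $A^1(\Sigma)$ has at most one positive eigenvalue.
\end{theorem}

Indeed, Bergman fans are Lefschetz by \cite{AHK}, and hence so is $\Sigma$ by \cite[Theorem 1.6]{ADH}. For strictly convex $\ell_j$ the statement is the mixed Hodge--Riemann relation in degree one. The convex case follows by taking limits.

\begin{proof}[Proof of Proposition~\ref{key}]
\emph{The fan.} The dual $M^*$ is loopless of rank $d=n-r$. Let
\[
T=\{v\in\R^E:\ \max_{f\in C}v_f\text{ is attained at least twice for every circuit $C$ of }M^*\}.
\]
Put $p=i+1$ and $p'=r+1-i$, and let $Z=\R^p\times\R^{p'}\times T$, with coordinates $(\xi,\zeta,v)$. Then $\dim Z=p+p'+d=n+2$. Up to a global sign, $Z$ is the support of the Bergman fan of $M^*$ with $p+p'+1$ coloops added. Define convex functions
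\[
\alpha=\max(0,\xi_1,\dots,\xi_p),\qquad \beta=\max(0,\zeta_1,\dots,\zeta_{p'}),\qquad y_f=\max(\alpha+v_f,\beta)\quad(f\in E).
\]
Take a projective unimodular refinement of the permutohedral fan on whose cones these functions are linear, and let $\Sigma$ be its subfan with support $Z$. By Theorem~\ref{hodge}, the form
\[
Q(x,x')=\deg\Big(xx'\prod_{f\in E}y_f\Big)
\]
has at most one positive eigenvalue.

\emph{Relations.} Put $w=\beta-\alpha$, $V_f=\max(0,w-v_f)$ and $W_f=\max(0,v_f-w)$. Write $V_S=\prod_{f\in S}V_f$. In $A(\Sigma)$ we have
\begin{equation}\label{rel}
y_f=\alpha+V_f,\qquad V_f-W_f=w,\qquad V_fW_f=0,\qquad \alpha^{p+1}=\beta^{p'+1}=0.
\end{equation}
The first two hold modulo the linear function $v_f$, and the third holds pointwise. The last holds because $\alpha\prod_j(\alpha-\xi_j)$ and $\beta\prod_j(\beta-\zeta_j)$ vanish pointwise.

If $C$ is a circuit of $M^*$ and $f\in C$, then $W_fV_{C-f}$ vanishes on $Z$. Otherwise some point of $Z$ would have $v_f>w>v_{f'}$ for all $f'\in C-f$, contrary to the definition of $T$. Hence $V_C=wV_{C-f}$. So, if $J$ is a basis of $M^*|S$, then
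\begin{equation}\label{reduce}
V_S=w^{|S|-|J|}V_J .
\end{equation}

If $J$ is a basis of $M^*$, then $\deg(\alpha^p\beta^{p'}V_J)=1$. To see this, note that $\alpha^p\beta^{p'}$ cuts the tropical cycle $Z$ down to $\{0\}\times\{0\}\times T$. There $V_f=\max(0,-v_f)$, so the number in question is the degree of the projection $T\to\R^J$. This degree is $1$. Over a point with distinct coordinates the fibre is the single point at which each $v_f$, $f\notin J$, equals the largest other coordinate on the fundamental circuit of $f$. Thus $T$ is locally the graph of an integral linear map.

Let $\langle\phi\rangle$ denote the coefficient of $\alpha^p\beta^{p'}$ in a polynomial $\phi(\alpha,\beta)$. For $\phi$ homogeneous of degree $n+2-|S|$, \eqref{reduce} now gives
\begin{equation}\label{degree}
\deg(\phi V_S)=\begin{cases}\langle\phi\,w^{|S|-d}\rangle&\text{if $S$ spans }M^*,\\ 0&\text{otherwise.}\end{cases}
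\end{equation}
In the second case $\phi\,w^{|S|-|J|}$ has degree greater than $p+p'$, so it vanishes by \eqref{rel}.

\emph{Values of $Q$.} A set $S$ spans $M^*$ exactly when $I=E-S$ is independent in $M$. Moreover
\[
\sum_I\alpha^{|I|}w^{r-|I|}=\sum_kh_k\alpha^k\beta^{r-k}.
\]
Expanding $\prod_f(\alpha+V_f)$ and applying \eqref{degree}, we get
\[
Q(\alpha,\alpha)=h_{i-1},\qquad Q(\alpha,\beta)=h_i,\qquad Q(\beta,\beta)=h_{i+1}.
\]
By \eqref{rel}, $(\alpha-W_e)y_e=\alpha(\alpha+V_e-W_e)=\alpha\beta$. Expanding $\prod_{f\ne e}(\alpha+V_f)$ in the same way gives, for $\phi\in\{\alpha,\beta\}$,
\[
Q(\phi,\alpha-W_e)=\Big\langle\phi\,\alpha\beta\sum_kh_k(M/e)\alpha^k\beta^{r-1-k}\Big\rangle .
\]
Hence $Q(\alpha,W_e)=h_{i-1}-h_{i-1}(M/e)$ and $Q(\beta,W_e)=h_i-h_i(M/e)$. Since $W_e^2=-wW_e$ by \eqref{rel}, we obtain
\[
Q(W_e,W_e)=-Q(w,W_e)=g_i(M/e)-g_i .
\]

\emph{Conclusion.} Suppose that $g_i(M/e)>g_i$. Then $Q(W_e,W_e)>0$ and $Q(w,W_e)<0$, while $Q(\alpha,W_e)\ge0$ by Lemma~\ref{basic}(c). So $x=\alpha+\tau w$ is orthogonal to $W_e$ for some $\tau\ge0$. But
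\[
Q(x,x)=h_{i-1}+2\tau g_i+\tau^2(g_{i+1}-g_i)>0 .
\]
Thus $Q$ is positive definite on a plane, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{A}}

Order the monomials of each degree in $x_1,x_2,\dots$ as follows: $u<u'$ if $u$ has the smaller exponent at the last variable where they differ. For a set $U$ of monomials of degree $i\geq1$, let $U^+$ be the set of monomials of degree $i+1$ whose divisors of degree $i$ all lie in $U$. Let $a\mac i=|U^+|$ for the initial segment $U$ of size $a$.

Macaulay's theorem \cite{Ma} says that $|U^+|\le|U|\mac i$ for every finite $U$, and that $U^+$ is an initial segment when $U$ is. Hence a nonnegative integer sequence with $g_0=1$ is an $O$-sequence if and only if $g_{i+1}\le g_i\mac i$ for all $i\ge1$. In that case the initial segments of sizes $g_i$ form a multicomplex.

\begin{lemma}\label{macaulay}
For integers $a,b\ge0$ and $i\ge2$, we have $a\mac i+\min\{b\mac{i-1},\,a+b\}\le(a+b)\mac i$.
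\end{lemma}

\begin{proof}
Let $D$ be the initial segment of size $a+b$ in degree $i$. Write $D=D_0\sqcup x_1D_1$, where $D_0$ consists of the monomials not divisible by $x_1$. Then $D_0$ is an initial segment in the variables $x_2,x_3,\dots$, and $D_1$ is an initial segment in degree $i-1$. We have $D^+\supseteq x_1D\sqcup D_0^+$. This proves the lemma when $a\le|D_0|$.

Otherwise $b<|D_1|$. Let $U_0\supseteq D_0$ be the initial segment of size $a$ in $x_2,x_3,\dots$, and let $U_1\subsetneq D_1$ be the initial segment of size $b$. Put $U=U_0\sqcup x_1U_1$. By Macaulay's theorem it suffices to show that $U^+\supseteq U_0^+\sqcup x_1U_1^+$. The only point to check is that each $u\in U_1^+$ not divisible by $x_1$ lies in $U_0$.

Let $x_j$ be the first variable dividing $u$, and choose $u'\in D_1-U_1$. Then $u/x_j<u'$. Let $x_l$ be the last variable where these two monomials differ. They have equal degrees, so $u/x_j$ involves a variable before $x_l$, and therefore $l>j$. It follows that $u<x_1u'\in D$. Hence $u\in D_0\subseteq U_0$.
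\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By log-concavity, the hypothesis gives $g_0,\dots,g_m\ge0$. Log-concavity also shows that, in any matroid, $g_{i+1}>0$ implies $g_i>0$ for $i\ge0$. So it suffices to prove, for every matroid and every $i\ge1$, that
\begin{equation}\label{claim}
g_{i+1}>0\quad\Longrightarrow\quad g_{i+1}\le g_i\mac i .
\end{equation}
We use induction on $|E|$, and may assume that $M$ has no loops or coloops. For $i=1$, \eqref{claim} follows from $h_2\le\binom{h_1+1}2$. Since $g_i\le g_i\mac i$, we may therefore assume that $i\ge2$ and $g_{i+1}>g_i>0$. In particular $i\le r-1$.

By Lemma~\ref{basic}(b), some element $e$ has $g_i(M/e)>0$. Put $a_j=g_j(M\setminus e)$ and $b_j=g_j(M/e)$, so that $g_j=a_j+b_{j-1}$. Proposition~\ref{key} gives $b_i\le g_i$, and hence $a_{i+1}=g_{i+1}-b_i>0$. Thus $a_i,b_{i-1}>0$, and induction gives $a_{i+1}\le a_i\mac i$ and $b_i\le b_{i-1}\mac{i-1}$. By Lemma~\ref{macaulay},
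\[
g_{i+1}=a_{i+1}+b_i\le a_i\mac i+\min\{b_{i-1}\mac{i-1},\,a_i+b_{i-1}\}\le g_i\mac i.\qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{B} and~\ref{C}}

We use a standard construction (see \cite{BMMNZ}). Let $\Lambda$ be a multicomplex with degree sequence $(g_0,\dots,g_m)$, and let $z$ be a new variable. Then
\begin{equation}\label{cone}
\Lambda^{(m)}=\{uz^k:\ u\in\Lambda,\ \deg u+k\le m\}
\end{equation}
is pure of degree $m$, and it has $g_0+\dots+g_j$ monomials of degree $j\le m$.

\begin{proof}[Proof of Theorem~\ref{B}]
Part (a) follows from Theorem~\ref{A} and \eqref{cone} with $m=r$ (rank $0$ is trivial).

For (b) we may assume $h_r<h_{r-1}$. As in the second proof in \cite{MNRV}, we use the Brown--Colbourn inequality. Let $M'$ be the given matroid of rank $r+1$. By definition, $h_j(M')=g_j(M)$ for $j<r$. Theorem~\ref{A} applied to $M'$, followed by \eqref{cone}, gives a \emph{pure} multicomplex $\Lambda$ of degree $r-1$ with degree sequence $(g_0,\dots,g_{r-1})$.

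Let $U_0$ be the set of $u\in\Lambda$ with $\deg u\equiv r-1\pmod2$. By Lemma~\ref{ears},
\[
|U_0|=h_{r-1}-h_{r-2}+h_{r-3}-\cdots\le h_r<h_{r-1}=|\Lambda| .
\]
Choose $U$ with $U_0\subseteq U\subseteq\Lambda$ and $|U|=h_r$. With a variable $z$ not occurring in $\Lambda$, put
\[
\Gamma=\Lambda^{(r-1)}\cup\{uz^{r-\deg u}:u\in U\}.
\]
This is a multicomplex with degree sequence $(h_0,\dots,h_r)$. Let $uz^k\in\Lambda^{(r-1)}$, with $u\in\Lambda$. If $u\in U_0$, then $uz^k$ divides $uz^{r-\deg u}\in\Gamma$. Otherwise $\deg u\le r-2$, and the purity of $\Lambda$ gives a variable $x$ with $ux\in U_0$. Then $uz^k$ divides $uxz^{r-1-\deg u}\in\Gamma$. So $\Gamma$ is pure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
The $h$-vector is an $O$-sequence with $h_1\le n-r$. Hence $h_{r-1}\le\binom{n-2}{r-1}$ and $h_0+\dots+h_{r-1}\le\binom{n-1}{r-1}$. The number of bases is $h_M(1)$, so the hypothesis gives $h_r\ge\binom{n-2}{r-1}\ge h_{r-1}$. In particular $h_r>0$, so $M$ is coloopless and Theorem~\ref{B}(a) applies.

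The hypothesis asks that the proportion of $r$-sets that are bases be at least
\[
\frac rn+\frac{r(n-r)}{n(n-1)} .
\]
For every $\varepsilon>0$, almost all matroids on $\{1,\dots,n\}$ have $|r/n-1/2|<\varepsilon$ \cite[Corollary 2.3]{LOSW}. So this threshold is below $4/5$ for almost all matroids. Pendavingh and van der Pol \cite{PP} proved that in almost all matroids the proportion of $r$-sets that are bases is $1-O((\log n)^3/n)$.
\end{proof}

\section{Fixed rank: proof of Theorem~\ref{D}}

Along a subsequence, the $h$-polynomials of large matroids of rank $r$ are asymptotically proportional to $q^sh_K$ for a fixed matroid $K$. We show that this polynomial is interior to a cone of approximately realizable polynomials. We then use the resulting slack to make the realization exact.

\subsection{A strict inequality}

\begin{lemma}\label{strict}
Let $K$ be coloopless of rank $k$, with all series classes of size at most $c$. Then $g_j(K)>0$ for $0\le j\le\min\{k/2,\,k-c+1\}$.
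\end{lemma}

\begin{proof}
Use induction on the size of $K$; the case $j=0$ is trivial. Let $S$ be a series class of size $a$, and put $K'=K\setminus S$, of rank $k'=k-a+1$. By \eqref{series},
\[
g_j(K)=h_j(K')-h_{j-a}(K')+g_{j-a}(K/S),
\]
with the last term omitted if $S$ is a circuit. If $j<a$, this equals $h_j(K')$, which is positive because $j\le k'$. So let $j\ge a$.

If $S$ is independent, then $h_j(K')\ge h_{j-a}(K')$ by Lemma~\ref{ears}. Also $g_{j-a}(K/S)>0$ by induction, since $K/S$ has rank $k-a$.

If $S$ is a circuit, then $K'=K/S$. Since $j+(j-a+1)\le k'$, Lemma~\ref{ears} gives $g_j(K)\ge g_{j-a+1}(K')$. This is positive by induction, as $j-a+1\le\min\{k'/2,\,k'-c+1\}$.
\end{proof}

\subsection{The cone}

Let $H(G)=\sum_{u\in G}q^{\deg u}$. For $1\le s\le r$, let $\CC(s,r)$ be the set of real polynomials $P$ with the following property. For real $t\to\infty$ there are multicomplexes $G_t$, each empty or pure of degree $r$, that use $O(t^{1/s})$ variables and satisfy $H(G_t)=tP+o(t)$ coefficientwise.

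The bound on the number of variables forces $P$ to lie in the span of $q^s,\dots,q^r$. The interior of $\CC(s,r)$ is always taken in this span. Put
\[
\gamma_j=q^j+q^{j+1}+\dots+q^r .
\]

\begin{lemma}\label{cones}
\begin{enumerate}
\item[(a)] $\CC(s,r)$ is a convex cone, and it contains $\CC(j,r)$ for $s\le j\le r$.
\item[(b)] $\CC(s,r)\,\CC(s',r')\subseteq\CC(s+s',r+r')$ and $[a]\,\CC(s,r)\subseteq\CC(s,r+a-1)$.
\item[(c)] If $G$ is pure of degree $r$, then $H(G)-1\in\CC(1,r)$.
\item[(d)] Every ear of degree $r$ and order $j\ge1$ lies in $\CC(j,r)$.
\item[(e)] If $r/2\le j\le r$, then $\gamma_j$ is an interior point of $\CC(j,r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), rescale $t$ and take unions on disjoint sets of variables. For the first part of (b), take products on disjoint sets of variables, with parameters $t^{s/(s+s')}$ and $t^{s'/(s+s')}$. For the second part, multiply by $\{1,y,\dots,y^{a-1}\}$ for a new variable $y$. For (c), take $\lfloor t\rfloor$ copies of $G$ on disjoint sets of variables. In particular $q\in\CC(1,1)$, so (d) follows from (b).

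For (e), let $j\le l\le r$. On $v$ points, a greedy choice gives $\Omega(v^l)$ sets of size $r$ that pairwise share fewer than $l$ points, since each chosen set excludes $O(v^{r-l})$ others. So $O(t^{1/l})$ variables suffice for $\lfloor t\rfloor$ squarefree monomials of degree $r$, no two having a common divisor of degree $l$. Their divisors show that
\[
T_l:=\sum_{k=l}^r\binom rkq^k\in\CC(l,r)\subseteq\CC(j,r).
\]
The polynomials $T_j,\dots,T_r$ form a basis of the span of $q^j,\dots,q^r$, and
\[
\gamma_j=\binom rj^{-1}T_j+\sum_{l=j+1}^r\left(\binom rl^{-1}-\binom r{l-1}^{-1}\right)T_l .
\]
All these coefficients are positive because $j\ge r/2$.
\end{proof}

For $P,P'\in\CC(s,r)$, write $P\succeq P'$ if $P-\varepsilon P'\in\CC(s,r)$ for some $\varepsilon>0$. This relation is transitive, and a sum of elements of the cone is $\succeq$ each summand.

\begin{lemma}\label{shift}
Let $P=q^j[a_1]\cdots[a_m]$ be an ear of degree $r$ and order $j\ge s$, and let $a=\max\{1,a_1,\dots,a_m\}$. For each $l$ with $j\le l\le r-a+1$ there is an ear $P_l$ of degree $r$ and order $l$ with $P\succeq P_l$. Moreover $P\succeq\gamma_{r-a+1}$.
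\end{lemma}

\begin{proof}
For $2\le b\le a$ we have the identities
\begin{align*}
2q[a][b]&=([2][a]-1)[b]+q^a[b],\\
2q[a][b]&=([a][b+1]-1)+q^2[a][b-1]+q^a .
\end{align*}
Adding $\lambda$ times the first to the second gives
\[
(2\lambda+2)\,q[a][b]-q^2[a][b-1]=\lambda([2][a]-1)[b]+([a][b+1]-1)+(\lambda q^a[b]+q^a).
\]
For $\lambda>0$, the first two terms on the right lie in $\CC(1,a+b-1)$ by Lemma~\ref{cones}(b),(c). For large $\lambda$ so does the third, because $q^a[b]$ is interior to $\CC(a,a+b-1)$ by Lemma~\ref{cones}(e).

Now write $P=q^j[a][b]B$, where $B$ is the product of the other factors. Multiplying by $q^{j-1}B$ and using Lemma~\ref{cones}(b), we get
\[
q^j[a][b]B\succeq q^{j+1}[a][b-1]B .
\]
Repeat this until every factor other than the chosen $[a]$ has become $[1]$. Each step raises the order by one, and the last ear is $q^{r-a+1}[a]=\gamma_{r-a+1}$.
\end{proof}

\begin{proposition}\label{interior}
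Let $1\le s\le r$. Let $K$ be coloopless of rank $r-s$, with no series class of size greater than $r/2+1$. Then $P=q^sh_K$ is an interior point of $\CC(s,r)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{ears}, $P$ is a sum of ears of degree $r$ and order at least $s$, so $P\in\CC(s,r)$. It suffices to find, for each $l=s,\dots,r$, an element $P_l$ of the cone of order $l$ with $P\succeq P_l$. The $P_l$ then form a basis, the points $P\pm\varepsilon P_l$ lie in the cone for small $\varepsilon$, and convexity finishes the proof.

Put $m=\max\{s,\lceil r/2\rceil\}$. For $s\le l\le m$, the coefficient $g_{l-s}(K)$ of $q^l$ in $(1-q)P$ is positive. This is clear for $l=s$. For $l>s$ it follows from Lemma~\ref{strict} with $k=r-s$ and $c=\lfloor r/2\rfloor+1$, because
\[
2(l-s)\le r+1-2s\le k\qquad\text{and}\qquad l-s\le\lceil r/2\rceil-s=k-c+1 .
\]
So one of the ears $q^j[a]B$ in $P$, written with largest factor $[a]$, contributes positively to this coefficient. Since $(1-q)q^j[a]B=q^jB-q^{j+a}B$, this forces $j\le l\le j+\deg B=r-a+1$. Lemma~\ref{shift} now supplies $P_l$.

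For $l=m$, the same ear also gives $P\succeq\gamma_{m'}$, where $m'=r-a+1\ge m\ge r/2$, and it supplies all orders from $m$ to $m'$. By Lemma~\ref{cones}(e), $\gamma_{m'}\succeq\gamma_l$ for $m'\le l\le r$. This supplies the remaining orders.
\end{proof}

\subsection{Exact realization}

Suppose that the first assertion of Theorem~\ref{D} fails in rank $r$. Take a sequence of counterexamples $M$ with $|E|\to\infty$. All asymptotic notation below refers to this sequence.

\paragraph{Step 1: the limit.}
Let $s$ be least such that, along some subsequence, $M$ has a flat $F$ of rank $s$ with $|E-F|$ bounded. Then $1\le s\le r$, since $M$ is loopless. Pass to such a subsequence on which $M/F$ is isomorphic to a fixed matroid $K$. As $K^*$ is a restriction of $M^*$, the matroid $K$ satisfies the hypotheses of Proposition~\ref{interior}.

Let $t$ be the number of bases of $M|F$. By the minimality of $s$, the least number of ways to extend an independent $(s-1)$-subset of $F$ to a basis of $M|F$ tends to infinity. Hence $t\to\infty$, and by double counting $F$ has only $o(t)$ independent subsets of size less than $s$. The independent sets $I$ of $M$ with $|I\cap F|=s$ are exactly the unions of a basis of $M|F$ and an independent set of $M/F$. Therefore
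\[
h_M=tP+o(t),\qquad\text{where } P=q^sh_K .
\]
In particular $h_{s-1}=o(t)$ and $g_s=t+o(t)$. By Theorem~\ref{B}(a) we may assume $s<r$.

\paragraph{Step 2: degrees at most $s$.}
By Theorem~\ref{A}, for large $t$ the initial segments of sizes $g_0,\dots,g_s$ form a multicomplex $\Lambda$ in $x_1,x_2,\dots$. It is closed under replacing a variable by an earlier one. It contains all monomials of degree at most $s$ in $x_1,\dots,x_v$, where $v=\lfloor g_s^{1/s}\rfloor$. The multicomplex $\Lambda^{(s)}$ of \eqref{cone}, with its extra variable $z$, has degree sequence $(h_0,\dots,h_s)$.

\paragraph{Step 3: an approximation from below.}
By Lemmas~\ref{ears} and~\ref{cones}, we can write $P=q^sB+R$, where $B$ is an ear of order $0$ and degree $r-s$, and $R\in\CC(s+1,r)$. The polynomial $B$ enumerates the divisors of a monomial $\mu$ of degree $r-s$ in the variables $Y=\{x_1,\dots,x_r\}$. By Proposition~\ref{interior} we can fix $\eta\in(0,1)$ with
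\[
P'=P-\eta(\gamma_{s+1}+\dots+\gamma_r)\in\CC(s,r).
\]
For a sufficiently small fixed $\varepsilon\in(0,1)$ and all large $t$, there is a pure multicomplex $G$ of degree $r$, on at most $v/2$ variables, with
\[
H(G)=\varepsilon tP'+(1-\varepsilon)tR+o(t).
\]
Indeed, the first term needs $O((\varepsilon t)^{1/s})$ variables, with a constant independent of $\varepsilon$. The second needs $O(t^{1/(s+1)})=o(v)$ variables.

For $j=s+1,\dots,r$, take a set $X_j$ of $O(t^{1/j})=o(v)$ variables that supports at least $t$ monomials of degree $j$. For large $t$ we can take the sets $X_j$ and the variable set of $G$ to be pairwise disjoint subsets of $\{x_{r+1},\dots,x_v\}$.

Let $U$ be the set of monomials of degree $s$ in $\Lambda$ that are not in $G$ and involve no variable of $Y$. Let $\Gamma_0$ consist of all divisors of the following monomials of degree $r$:
\begin{enumerate}
\item[(i)] the maximal elements of $G$;
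\item[(ii)] $u\mu$, for $u\in U$;
\item[(iii)] $uz^{r-\deg u}$, for each $u\in\Lambda$ that has degree less than $s$ or involves a variable of $Y$;
\item[(iv)] $uz^{r-j+1}$, for $s<j\le r$ and each monomial $u$ of degree $j-1$ in $X_j$.
\end{enumerate}

The part of $\Gamma_0$ of degree at most $s$ is exactly $\Lambda^{(s)}$. It contains $\Lambda^{(s)}$ by (i)--(iii). Conversely, the divisors of degree at most $s$ of each listed monomial lie in $\Lambda^{(s)}$. This is clear for (iii). For (i) and (iv) it holds because only $x_1,\dots,x_v,z$ occur. For (ii), each divisor of $u\mu$ of degree $s$ arises from $u$ by replacing variables with earlier ones.

We next estimate $H(\Gamma_0)$. There are at most $h_{s-1}+rg_{s-1}=o(t)$ monomials of type (iii), and $o(t)$ of type (iv). Each has at most $2^r$ divisors. Since $G$ has $\varepsilon t+o(t)$ monomials of degree $s$, all in $\Lambda$, we have $|U|=(1-\varepsilon)t+o(t)$. The monomials $u\mu'$ with $u\in U$ and $\mu'\mid\mu$ are distinct and lie outside $G$, so they contribute $|U|q^sB$. The other divisors of the monomials in (ii) number at most $2^rh_{s-1}=o(t)$. Thus
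\[
H(\Gamma_0)=\varepsilon tP'+(1-\varepsilon)t(R+q^sB)+o(t)=h_M-\varepsilon\eta t\sum_{j>s}\gamma_j+o(t).
\]

\paragraph{Step 4: correction.}
The integer polynomial $h_M-H(\Gamma_0)$ is supported in degrees $s+1,\dots,r$, and $\gamma_{s+1},\dots,\gamma_r$ form a $\mathbb Z$-basis for such polynomials. Hence
\[
h_M-H(\Gamma_0)=\sum_{j>s}n_j\gamma_j
\]
with integers $n_j=\varepsilon\eta t+o(t)$. For large $t$ we have $0\le n_j\le t$.

For each $j$, choose $n_j$ monomials $u$ of degree $j$ in $X_j$, and add $u,uz,\dots,uz^{r-j}$ to $\Gamma_0$. These monomials are distinct. They are new, because every monomial of $\Gamma_0$ has degree less than $j$ in the variables $X_j$. All other divisors of $uz^{r-j}$ are already present by (iv). The result is a pure multicomplex $\Gamma$ with $H(\Gamma)=h_M$. This contradiction proves the first assertion of Theorem~\ref{D}.

\subsection{Rank at most ten}

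It remains to treat a coloopless $M$ of rank $r\le10$ with a series class $S$ of size $a>r/2+1$. Choose $e\in S$ and put $M'=M/(S-e)$. This matroid is coloopless of rank $r-a+1\le4$, and $M'\setminus e=M\setminus S$. Applying \eqref{series} to $M$ and to $M'$ gives
\[
h_M=[a-1]\,h_{M'\setminus e}+q^{a-1}h_{M'} .
\]

Klee and Samper proved their Conjecture 3.10 in rank at most four \cite{KS}, with computer assistance. It assigns to each matroid $N$, with a chosen basis $B_0$ and an order on the other elements, a pure multicomplex with enumerator $h_N$ in the variables $x_f$, $f\notin B_0$. Every monomial is supported on an independent set $I$ disjoint from $B_0$. For each such $I$, the restriction to the variables of $I$ is the multicomplex assigned to $N|(B_0\cup I)$.

Apply this to $M'$ with a basis avoiding $e$. We obtain a pure $\Gamma'$ with $H(\Gamma')=h_{M'}$. By the last two properties, its $x_e$-free part $\Gamma''$ is the multicomplex assigned to $M'\setminus e$. Then
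\[
\{x_e^ju:\ 0\le j<a-1,\ u\in\Gamma''\}\ \cup\ x_e^{a-1}\Gamma'
\]
is a pure multicomplex with enumerator $h_M$. This completes the proof of Theorem~\ref{D}. \qed

\end{document}
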